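\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\IBL}{\mathrm{IBL}}
\newcommand{\dIBL}{\mathrm{dIBL}}
\newcommand{\dcbc}{B^{\mathrm{cyc}*}}

\title[A short proof of the comparison theorem]{Chain-level equivariant string topology: a short proof of the comparison theorem}
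\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cieliebak, H\'ajek and Volkov proved that the analytic and the algebraic $\IBL_\infty$ structure of a closed oriented manifold with $2$-connected real cohomology are homotopy equivalent. We give a short proof that does without the uniqueness theorem for Poincar\'e duality models. It shows that the two structures are isomorphic $\dIBL$ algebras whenever the first Betti number vanishes and the dimension is at least $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a manifold of dimension $n$ with de Rham complex $\Omega^*(M)$ and cohomology $H$. Chas and Sullivan~\cite{CS} found an involutive Lie bialgebra structure on the $S^1$-equivariant homology of its free loop space relative to the constant loops. The chain-level counterpart of such a structure is an $\IBL_\infty$ algebra in the sense of Cieliebak, Fukaya and Latschev~\cite{CFL}.

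\smallskip
{\bf Convention. }{\em Manifolds are closed, connected and oriented, and coefficients are real.}
\smallskip

There are two ways to put an $\IBL_\infty$ structure on the shifted dual cyclic bar complex $\dcbc H[2-n]$. Both twist a canonical Lie bialgebra by a sum over ribbon graphs.

{\em Algebraic construction}~\cite{CFL}: The graphs are evaluated in a differential Poincar\'e duality algebra (dPD algebra) weakly equivalent to $\Omega^*(M)$. Such a {\em dPD model} exists if $H^1=0$, by Lambrechts and Stanley~\cite{LS}.

{\em Analytic construction}~\cite{CV1}: The graphs are evaluated as integrals over configuration spaces of $M$.

Cieliebak, H\'ajek and Volkov compared the two.

\begin{thm}[{\cite[Theorems 1.6 and 1.8]{CHV}}]\label{thm:CHV}
Up to $\IBL_\infty$ homotopy equivalence, the following hold.

(a) Weakly equivalent Poincar\'e DGAs with $2$-connected cohomology have the same algebraic structure, whichever simply connected dPD models are used.

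(b) If $H^1=H^2=0$, then the algebraic and analytic structures of $M$ agree.
\end{thm}

Their proof builds from the analytic data one particular dPD model for which the two constructions coincide. To reach the other models it uses H\'ajek's theorem that two models embed into a third~\cite{H2}, and it turns each embedding into an $\IBL_\infty$ homotopy equivalence. The hypothesis $H^2=0$ comes from the embedding theorem. H\'ajek has removed it there, for odd $n$ in~\cite{H2} and recently for even $n$ in~\cite{H3}.

\medskip
{\bf Results of this paper. }
We compare the two structures directly, without constructing any dPD algebra. Call a pair $(A,P)$ {\em admissible} if $A$ is a dPD algebra or a de Rham complex, of degree $n\geq3$ and with $H^0(A)=\R$ and $H^1(A)=0$, and $P$ is a special propagator on $A$. Write $\CC(A,P)$ for the $\IBL_\infty$ algebra obtained by the algebraic or the analytic construction, respectively. Section~\ref{sec:prelim} recalls these notions.

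\begin{thm}\label{thm:main}
For every admissible pair, $\CC(A,P)$ is a $\dIBL$ algebra. If $(A,P)$ and $(A',P')$ are admissible and $A,A'$ are weakly equivalent, then $\CC(A,P)$ and $\CC(A',P')$ are isomorphic as filtered $\dIBL$ algebras. The isomorphism identifies the reduced subcomplexes.
\end{thm}

An isomorphism is an $\IBL_\infty$ homotopy equivalence. A $2$-connected Poincar\'e duality algebra has degree $n\geq3$ unless it is $\R$, in which case there is nothing to prove. So Theorem~\ref{thm:main} contains both parts of Theorem~\ref{thm:CHV}. It also gives the consequences drawn in~\cite{CHV}.

\begin{cor}\label{cor:main}
Let $M$ have dimension $n\geq3$ and $H^1=0$. Its analytic structure

(a) is isomorphic to the algebraic structure of every dPD model of $M$;

(b) is invariant, up to isomorphism, under orientation preserving homotopy equivalences;

(c) is isomorphic to the canonical twisted $\dIBL$ algebra of $H$ if $M$ is formal;

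(d) induces the Chas--Sullivan structure on reduced homology if $M$ is simply connected.
\end{cor}

The proof has three steps. Only trees contribute to either construction, so each is determined by a minimal Lie model of $A$. Two such models are isomorphic, and a short induction corrects the isomorphism until it fixes the generator of top degree. The corrected map is the flow of a Hamiltonian whose cobracket vanishes for degree reasons, so it preserves all operations.

We quote the two constructions themselves and the uniqueness of minimal $C_\infty$ models. As in~\cite{CHV}, the sign bookkeeping for trees is taken from Volkov's work; see (F3) in \S\ref{ss:MC}. These inputs are stated in Section~\ref{sec:prelim}, and everything else needed for Theorem~\ref{thm:main} is proved below.

\begin{rem}
The reduction to trees is known~\cite{H1,CHV}, with precursors in~\cite{CM,CW}. We include a proof, in which the reflection argument is Kontsevich's~\cite{K2}. Lemma~\ref{lem:top} is a simply connected case of the uniqueness theorem for symplectic $C_\infty$ structures, which Hamilton and Lazarev~\cite{HL} prove by obstruction theory and the Hodge decomposition of cyclic cohomology. Our direct argument is modelled on Stasheff's treatment of the top cell of a Poincar\'e duality space~\cite{St}; see also~\cite{Laz}. Campos and Willwacher~\cite{CW} used cyclic $C_\infty$ structures in a similar way to compare models of configuration spaces. The contribution of this note is to apply these ideas to the $\IBL_\infty$ structures, through Lemma~\ref{lem:flow}.
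\end{rem}

\section{Poincar\'e DGAs and twisted dIBL algebras}\label{sec:prelim}

\subsection{Propagators}

A {\em Poincar\'e DGA} of degree $n$ is a nonnegatively graded unital commutative DGA $A$ with a linear form $o$ on $H^n(A)$ for which $o(ab)$ is a perfect pairing on $H=H(A)$. Two of them are {\em weakly equivalent} if a zigzag of quasi-isomorphisms preserving $o$ joins them. In a {\em dPD algebra}, $A$ is finite dimensional, $o$ is defined on $A^n$, and $\la a,b\ra=o(ab)$ is nondegenerate on $A$. On $\Omega^*(M)$ we take $o=\int_M$.

A {\em special propagator} is a map $P\colon A\to A$ of degree $-1$ with
\[
 \la Pa,b\ra=(-1)^{\deg a}\la a,Pb\ra,\qquad \dd P+P\dd=\pi-\mathrm{id},\qquad P^2=P\pi=\pi P=0,
\]
where $\pi$ is a projection onto a complement $\HH$ of $\operatorname{im}\dd$ in $\ker\dd$. We identify $\HH$ with $H$. On $\Omega^*(M)$ we also require that
\[
 (Pa)(p)=\int_{q\in M}\PP(p,q)\wedge a(q)
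\]
for an $(n-1)$-form $\PP(p,q)=\pm\PP(q,p)$ that is smooth on the oriented real blow-up of $M\times M$ along the diagonal. Special propagators exist in both settings~\cite{CFL,CV1}.

\subsection{Cyclic words}\label{ss:words}

Fix a homogeneous basis of $H$ and call the elements $z^a$ of the dual basis {\em letters}. The letter dual to a class of degree $j$ is given degree $j-1$. Let $T$ be the free associative algebra on the letters, completed by word length. Brackets are graded commutators, and derivations and automorphisms are continuous. An automorphism is {\em pointed} if it has degree $0$ and changes each letter only by words of length at least $2$.

The space $\dcbc H$ consists of the elements of $T$ without constant term that are invariant under cyclic rotation, and it is filtered by length. Summing over rotations identifies it with the space of series of nonempty cyclic words. In this way derivations and automorphisms of $T$ without constant terms act on it. The {\em reduced} subspace consists of the series that avoid the letter dual to $1\in H^0$.

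The form $\omega(a,b)=(-1)^{\deg a}\la a,b\ra$ is graded antisymmetric on $H[1]$. It is therefore a quadratic Lie element of $T$ of degree $n-2$,
\[
 \omega=\sum g_{ab}z^az^b=\tfrac12\sum g_{ab}[z^a,z^b],
\]
with $(g_{ab})$ invertible. By antisymmetry, every derivation $X$ satisfies
\begin{equation}\label{eq:Xomega}
 X\omega=\sum g_{ab}[Xz^a,z^b].
\end{equation}
The right hand side is the difference between
\[
 h_X:=\sum g_{ab}(Xz^a)z^b
\]
and its rotation. So $h_X$ belongs to $\dcbc H$ if and only if $X\omega=0$.

{\bf The canonical operations. }
By~\cite[Proposition 10.4]{CFL}, $\dcbc H[2-n]$ is an involutive Lie bialgebra with the following operations. The bracket $\fp_{2,1,0}$ is the necklace bracket of Kontsevich~\cite{K1}. It joins two cyclic words by contracting a letter of each with the inverse of $\omega$, so that
\begin{equation}\label{eq:ham}
 \fp_{2,1,0}(h_X,\cdot)=\pm X\quad\text{on }\dcbc H\qquad\text{if }X\omega=0.
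\end{equation}
The cobracket $\fp_{1,2,0}$ contracts two letters of one word, necessarily of total degree $n-2$. It closes up the two remaining arcs, which must both be nonempty.

\subsection{The algebraic and analytic Maurer--Cartan elements}\label{ss:MC}

The algebra $\CC(A,P)$ is the twist of this Lie bialgebra by a Maurer--Cartan element $\fm=\{\fm_{\ell,g}\}$. For a dPD algebra, $\fm$ is the pushforward of the canonical Maurer--Cartan element of $A$, and $\CC(A,P)$ is homotopy equivalent to the canonical twisted $\dIBL$ algebra $\dcbc A[2-n]$ \cite[Theorem 12.10]{CFL}. For $\Omega^*(M)$ it is constructed in~\cite{CV1}. The same Feynman rules define it in both cases.

\begin{enumerate}[(F1)]
\item The value of $\fm_{\ell,g}$ on $\ell$ cyclic words in $\HH$ is a finite linear combination of weights of connected trivalent ribbon graphs of genus $g$ with $\ell$ boundary components. Each boundary component carries at least one leaf, and the entries of the words label the leaves.
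\item For $\Omega^*(M)$, the weight of a graph with $k$ vertices is the absolutely convergent integral over $M^k$ of the product of the labels and of one factor $\PP$ for each edge. For a dPD algebra, one puts $o(abc)$ at each vertex and contracts along each edge with the tensor $\PP\in(A\otimes A)^{n-1}$ that represents $P$.
\item Trees, rooted at their last leaf, are counted once each and with the Koszul sign. That is, for $\mu(a,b)=(-1)^{\deg a}ab$, a vertex with its outgoing edge stands for the operator $P\mu$ of degree $0$ on $A[1]$, and the vertex at the root stands for $(-1)^n\omega(\mu(a,b),c)$.
\end{enumerate}

That the sign exponents of~\cite{CFL,CV1} produce the normalisation (F3) is verified in~\cite{V}. It underlies the identification of the twisted differential with the Hochschild differential in~\cite{CV1,CV2}. The coefficients of all other graphs are irrelevant here.

If $\fm_{1,0}$ is the only nonzero component, then $\CC(A,P)$ is a $\dIBL$ algebra. Its differential is $\fp_{2,1,0}(\fm_{1,0},\cdot)$, and its bracket and cobracket are the canonical ones.

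\subsection{Homotopy transfer}

Let $\lambda_1\colon H\to A$ be the inclusion of $\HH$. For $j\geq2$ put
\begin{equation}\label{eq:KS}
 \sigma_j=\sum_{i=1}^{j-1}\mu(\lambda_i\otimes\lambda_{j-i}),\qquad \lambda_j=P\sigma_j,\qquad m_j=\pi\sigma_j .
\end{equation}
Expanded, this is the sum over planar binary trees of Kontsevich and Soibelman~\cite{KS}. Let $\p$ be the derivation of $T$ of degree $-1$ dual to $\sum m_j$.

The $m_j$ form a $C_\infty$ algebra, and the $\lambda_j$ a $C_\infty$ quasi-isomorphism to $A$ \cite{CG}. Every $C_\infty$ quasi-isomorphism admits one in the opposite direction that inverts it on cohomology~\cite[\S10.4]{LV}. In dual form these standard facts, which involve no pairing, read as follows.

\begin{thm}[\cite{CG,LV}]\label{thm:minimal}
We have $\p^2=0$, and $\p$ sends letters to Lie series of length at least $2$. Suppose that a zigzag of quasi-isomorphisms joins $A$ to $A'$, and use it to identify $H(A')$ with $H$. Then $\Psi\p=\p'\Psi$ for a pointed automorphism $\Psi$ of $T$ that sends letters to Lie series.
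\end{thm}

\section{Vanishing results}

Throughout this section $(A,P)$ is admissible. The relation $P^2=0$ says that the convolution of $\PP$ with itself vanishes off the diagonal. For graphs with a double edge we need this on the diagonal as well.

\begin{lem}\label{lem:kernel}
For $A=\Omega^*(M)$ we have
\[
 \int_q\PP(p,q)\wedge\PP(q,r)=0\quad(p\neq r),\qquad\qquad \int_q\PP(p,q)\wedge\PP(q,p)=0 .
\]
\end{lem}

\begin{proof}
Since $\PP=O(\mathrm{dist}^{1-n})$, the first integral is a continuous form off the diagonal. By Fubini's theorem it represents $\pm P^2=0$ there.

For the second, work in a chart, fix a unit vector $u$, and let $0<\eps<\delta$ be small. Substitute $r=p+\eps u$ and $q=p+w$, and put $v=r-q=\eps u-w$. Let $B$ be the ball of radius $\delta$ about the midpoint of $p$ and $r$. The restriction of $\PP$ to the boundary of the blow-up is a form in a point and a direction. Let $\kappa(p,w)$ be its pullback under $(p,w)\mapsto(p,w/|w|)$.

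By smoothness in polar coordinates, the parts of degree $i$ in $\dd w$ of $\PP(p,q)$ and $\kappa(p,w)$ are $O(|w|^{-i})$ and differ by $O(|w|^{1-i})$. Using polar coordinates centred at $r$, the parts of degree $j$ of $\PP(q,r)$ and $\kappa(p,v)$ are $O(|v|^{-j})$ and differ by $O(|v|^{1-j}+\eps|v|^{-j})$. Only $i+j=n$ contributes to the integral, and then $1\leq i,j\leq n-1$. As $\eps\leq|w|+|v|$, the error in the integrand is $O(\min(|w|,|v|)^{1-n})$. Hence, uniformly in $\eps$,
\[
 \int_B\PP(p,q)\wedge\PP(q,r)=\int_B\kappa(p,w)\wedge\kappa(p,v)+O(\delta).
\]
The reflection $w\mapsto\eps u-w$ preserves $B$ and changes its orientation by $(-1)^n$. It swaps the two factors $\kappa$, which changes their product by $(-1)^{n-1}$. So the integral on the right is zero, and the first identity yields
\[
 \int_{M\setminus B}\PP(p,q)\wedge\PP(q,p+\eps u)=O(\delta).
\]
Now let $\eps\to0$ and then $\delta\to0$.
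\end{proof}

\begin{lem}\label{lem:unit}
A graph with more than one vertex and with a leaf labelled by $1$ has weight zero.
\end{lem}

\begin{proof}
A loop at a trivalent vertex would enclose a boundary component without leaves, so there are no loops. Consider the vertex that carries the given leaf, and integrate or contract there first. If it has a second leaf, labelled by $a\in\HH$, we obtain $Pa=0$. Otherwise it has two edges. In a dPD algebra we then obtain the tensor representing $P^2=0$, and in $\Omega^*(M)$ one of the two integrals of Lemma~\ref{lem:kernel}.
\end{proof}

\begin{prop}\label{prop:trees}
We have $\fm_{\ell,g}=0$ for $(\ell,g)\neq(1,0)$, and $\fm_{1,0}=\pm h_\p$. Consequently $\p\omega=0$, and $\CC(A,P)$ is the $\dIBL$ algebra with differential $\pm\p$ and the canonical bracket and cobracket.
\end{prop}

\begin{proof}
Take a graph of nonzero weight with $k>1$ vertices, $e$ edges and $s\geq1$ leaves, labelled by homogeneous elements $a_1,\dots,a_s$. Counting degrees and half-edges gives $nk=(n-1)e+\sum\deg a_i$ and $3k=2e+s$. Subtracting,
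\[
 \sum(\deg a_i-1)=(n-3)(k-e).
\]
By Lemma~\ref{lem:unit} and $H^1=0$, the left hand side is positive. As $n\geq3$, we get $k>e$, so the graph is a tree. A graph with one vertex is a tree too. Thus only $\fm_{1,0}$ can be nonzero.

In a rooted tree, integrate or contract at a vertex with two incoming leaves $a,b$ and an outgoing edge. By (F2) and (F3) this replaces them by one leaf labelled $P\mu(a,b)$. Repeating this down to the root and summing over trees gives
\[
 (-1)^n\fm_{1,0}(a_1\cdots a_{j+1})=\omega\bigl(\sigma_j(a_1,\dots,a_j),a_{j+1}\bigr)=\omega\bigl(m_j(a_1,\dots,a_j),a_{j+1}\bigr),
\]
where the last step uses that $\pi$ is symmetric and fixes $a_{j+1}$. This says $\fm_{1,0}=\pm h_\p$. Since $\fm_{1,0}$ is cyclically invariant, the remaining claims follow from \eqref{eq:Xomega} and~\eqref{eq:ham}.
\end{proof}

\section{Comparison of the constructions}

\subsection{The Lie model}

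Let $(A,P)$ be admissible. By Poincar\'e duality $H^{n-1}=0$ and $H^n\cong\R$. So the letters are of three kinds:
\[
 t\ \text{ of degree }-1,\qquad x^i\ \text{ of degrees between $1$ and }n-3,\qquad y\ \text{ of degree }n-1 .
\]
Here $t$ is dual to $1$. We scale $y$ so that
\[
 \omega=\omega_0+[t,y],\qquad \omega_0=\tfrac12\sum g_{ij}[x^i,x^j],
\]
with $(g_{ij})$ invertible. Let $L(x)\subset L(x,y)$ be the free graded Lie algebras on the indicated letters. These letters have positive degree, so word length is bounded in each degree. Moreover, in degrees at most $n-1$ the only word that contains $y$ is $y$ itself.

The proof of Proposition~\ref{prop:trees} expresses $m_j$ through weights of trees. By Lemma~\ref{lem:unit}, $m_j$ therefore vanishes for $j\geq3$ as soon as one argument is $1$. Also $m_2(1,a)=a$ and $m_2(a,1)=(-1)^{\deg a}a$. Dually, with the appropriate sign of $t$,
\begin{equation}\label{eq:unit}
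 \p t=t^2,\qquad \p z=[t,z]+\p_0z\quad\text{for }z\in L(x,y),
\end{equation}
where $\p_0$ is a differential on $L(x,y)$ that raises length. Using $[t^2,y]=[t,[t,y]]$ we find
\[
 0=\p\omega=[t,\omega_0-\p_0y]+\p_0\omega_0 .
\]
The terms containing $t$ give
\begin{equation}\label{eq:top}
 \p_0y=\omega_0 .
\end{equation}

\subsection{Fixing the top letter}

Let $(A',P')$ be a second admissible pair, with $A'$ weakly equivalent to $A$. The weak equivalence identifies $H(A')$ with $H$ and respects the pairing. We thus have two derivations $\p,\p'$ of the same algebra $T$, both satisfying \eqref{eq:unit} and~\eqref{eq:top}.

\begin{lem}\label{lem:top}
There is a pointed automorphism $\Phi$ of $L(x,y)$ with
\[
 \Phi\p_0=\p_0'\Phi\qquad\text{and}\qquad\Phi y=y.
\]
\end{lem}

\begin{proof}
Take $\Psi$ from Theorem~\ref{thm:minimal}. Each word of $\Psi t$ has degree $-1$ and so contains $t$. Hence $\Psi$ induces modulo $t$ a pointed automorphism $\Phi$ of $L(x,y)$ with $\Phi\p_0=\p_0'\Phi$.

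Write $\Phi y=y+\eta$, where $\eta\in L(x)$ consists of terms of length at least $r\geq2$. Every Lie word of length at least $2$ is a sum of brackets with letters, and $(g_{ij})$ is invertible. So we can write
\[
 \eta=\sum g_{ij}[u^i,x^j]
\]
with $u^i\in L(x)$ of degree one more than $x^i$. Let $\theta$ be the derivation of degree $1$ with $\theta x^i=u^i$ and $\theta y=0$. It does not lower length, and $\theta\omega_0=\eta$ as in~\eqref{eq:Xomega}. The derivation
\[
 D=\p_0'\theta+\theta\p_0'
\]
has degree $0$, commutes with $\p_0'$ and raises length. By~\eqref{eq:top} it satisfies $Dy=\eta$. Therefore $e^{-D}\Phi$ is again pointed and intertwines $\p_0$ with $\p_0'$, and
\[
 e^{-D}\Phi y=e^{-D}(y+\eta)=y+(\text{terms of length at least }r+1).
\]
A word of degree $n-1$ has length at most $n-1$, so finitely many such corrections give $\Phi y=y$.
\end{proof}

\subsection{The isomorphism of dIBL algebras}

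Extend $\Phi$ to a pointed automorphism of $T$ by $\Phi t=t$.

\begin{lem}\label{lem:flow}
We have $\Phi\p=\p'\Phi$, and the action of $\Phi$ on $\dcbc H$ preserves the bracket and the cobracket.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:unit}. Next, \eqref{eq:top} gives
\[
 \Phi\omega_0=\Phi\p_0y=\p_0'\Phi y=\omega_0,
\]
so $\Phi\omega=\omega$. Hence $X=\log\Phi$ is a derivation of degree $0$ that raises length and satisfies $X\omega=0$. We have $Xt=Xy=0$, and $Xx^i\in L(x)$ for degree reasons. Thus $h=h_X$ is an element of $\dcbc H$ of degree $n-2$ that involves only the letters $x^i$.

The cobracket removes from $h$ two letters of total degree $n-2$. What remains would be two nonempty words in the $x^i$ of total degree $0$. There are no such words, so
\[
 \fp_{1,2,0}h=0 .
\]
By~\eqref{eq:ham}, $X$ acts on $\dcbc H$ as $\pm\fp_{2,1,0}(h,\cdot)$. The Jacobi identity makes this operator a derivation of the bracket. By Drinfeld compatibility, its failure to be a coderivation of the cobracket is linear in $\fp_{1,2,0}h$, and so vanishes. Therefore $\Phi=e^X$ preserves both operations.
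\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:trees}, $\CC(A,P)$ and $\CC(A',P')$ are $\dIBL$ algebras on the same Lie bialgebra, with differentials given by $\p$ and $\p'$. By Lemma~\ref{lem:flow}, $\Phi$ is an isomorphism between them. Both $\Phi$ and $\Phi^{-1}$ preserve the length filtration and the series without $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), apply the theorem to $\Omega^*(M)$ and the model. For (b), make the homotopy equivalence smooth; its pullback is a weak equivalence of de Rham complexes.

For (c), take a zigzag of quasi-isomorphisms from $\Omega^*(M)$ to $H$. After composing with an automorphism of $H$, it induces the identity on cohomology. So $H$ is a dPD model of $M$. Its propagator is zero, and $\CC(H,0)$ is the canonical twisted $\dIBL$ algebra.

For (d), Naef and Willwacher~\cite{NW} proved that the algebraic structure of a simply connected manifold induces the Chas--Sullivan structure on reduced homology, and the isomorphism in (a) identifies the reduced subcomplexes. A direct proof of (d) is given in~\cite{CV2}.
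\end{proof}

\begin{rem}
The recursion~\eqref{eq:KS} is natural for quasi-isomorphisms that commute with the propagators. If a weak equivalence consists of such maps, then $\p=\p'$, and by Proposition~\ref{prop:trees} the two Maurer--Cartan elements are equal. This applies to the particular model constructed in~\cite[\S6]{CHV}, and recovers the equality of Maurer--Cartan elements proved there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CW} R.~Campos and T.~Willwacher, {\em A model for configuration spaces of points}, arXiv:1604.02043.

\bibitem{CM} A.~Cattaneo and P.~Mn\"ev, {\em Remarks on Chern--Simons invariants}, Comm. Math. Phys. 293 (2010).

\bibitem{CS} M.~Chas and D.~Sullivan, {\em Closed string operators in topology leading to Lie bialgebras and higher string algebra}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{CG} X.~Z.~Cheng and E.~Getzler, {\em Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra 212 (2008), arXiv:math/0610912.

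\bibitem{CFL} K.~Cieliebak, K.~Fukaya and J.~Latschev, {\em Homological algebra related to surfaces with boundary}, Quantum Topol. 11 (2020), arXiv:1508.02741.

\bibitem{CHV} K.~Cieliebak, P.~H\'ajek and E.~Volkov, {\em Chain-level equivariant string topology: algebra versus analysis}, arXiv:2202.06837.

\bibitem{CV1} K.~Cieliebak and E.~Volkov, {\em Chern--Simons theory and string topology}, arXiv:2312.05922.

\bibitem{CV2} K.~Cieliebak and E.~Volkov, {\em String topology operations under Chen's iterated integrals and homotopy transfer}, arXiv:2607.03782.

\bibitem{H1} P.~H\'ajek, {\em IBL-infinity model of string topology from perturbative Chern--Simons theory}, PhD thesis, arXiv:2003.07933.

\bibitem{H2} P.~H\'ajek, {\em Hodge decompositions and differential Poincar\'e duality models}, arXiv:2004.07362.

\bibitem{H3} P.~H\'ajek, {\em Uniqueness of differential Poincar\'e duality models}, arXiv:2609.14221.

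\bibitem{HL} A.~Hamilton and A.~Lazarev, {\em Symplectic $C_\infty$-algebras}, arXiv:0707.3951.

\bibitem{K1} M.~Kontsevich, {\em Formal (non)commutative symplectic geometry}, in: The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{K2} M.~Kontsevich, {\em Feynman diagrams and low-dimensional topology}, in: First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, {\em Homological mirror symmetry and torus fibrations}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem{LS} P.~Lambrechts and D.~Stanley, {\em Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 41 (2008).

\bibitem{Laz} A.~Lazarev, {\em The Stasheff model of a simply-connected manifold and the string bracket}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{LV} J.-L.~Loday and B.~Vallette, {\em Algebraic operads}, Springer, 2012.

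\bibitem{NW} F.~Naef and T.~Willwacher, {\em String topology and configuration spaces of two points}, arXiv:1911.06202.

\bibitem{St} J.~Stasheff, {\em Rational Poincar\'e duality spaces}, Illinois J. Math. 27 (1983).

\bibitem{V} E.~Volkov, Habilitation thesis, as cited in~\cite[\S6.2]{CHV}.

\end{thebibliography}

\end{document}
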